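\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Cf}{C_{\rm f}}

\begin{document}
\title{A Diverging Static Scale and Dynamical Arrest in 3-Dimensional Soft-Sphere Glass Formers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For mixtures of soft repulsive particles in three dimensions we derive a relation between a static concentration and the $\alpha$-relaxation time, and we prove that cooling arrests the motion. The concentration $\Cf$ is the fraction of a small random displacement that cannot be inferred from the displaced configuration. The scale $\xi=(\rho\Cf)^{-1/3}$ bounds $\tau_\alpha$ from below and the self-diffusion coefficient from above, at every temperature and system size. We then take the potential of Lerner, Procaccia and Zylberg, with either a transcendental repulsive exponent or an arbitrarily weak screened charge. At every density above close packing, all particles except rattlers freeze on the thermal time scale as $T\to0$, even when the thermodynamic limit is taken first. At high density $\xi$ diverges, and so does $\tau_\alpha$ in thermal units. Nothing is assumed about the ground state. The proof gives no rate of divergence.
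\end{abstract}
\maketitle

{\bf Introduction}: Lerner, Procaccia and Zylberg (LPZ) \cite{LPZ} described a binary glass former by quasi-species labeled by their number of neighbors. They added up the concentrations that vanish on cooling, converted the sum to a length $\xi$, and fitted $\tau_\alpha=e^{\mu\xi/T}$; see also \cite{BLPZ}. Three steps rest on simulation or heuristics: the choice of what to count, the divergence of $\xi$, and the link between $\xi$ and $\tau_\alpha$.

The available general results do not supply these steps. Montanari and Semerjian \cite{MS} bound the relaxation time of discrete spins by a point-to-set length, whose divergence must then be shown separately. Eckmann and Procaccia \cite{EP} argue that finite soft systems are ergodic at all $T>0$. The results of \cite{Osada,SDA} bound diffusion from below, which is the opposite direction. We know of no proof that a mixture of this kind slows down at all, uniformly in its size, once the thermal velocity is scaled out. Slowing down is not automatic, since some long-ranged potentials have continuously degenerate disordered ground states \cite{BST}. Nor can one start from the ground state, which is unknown even for much simpler three-dimensional models \cite{BL}.

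In this Letter we carry out all three steps with a different concentration. Theorem 1 shows that it vanishes on cooling, and Theorem 2 that it controls the dynamics. Together they give our main result, Theorem 3, which is dynamical arrest in the thermodynamic limit.

{\bf Model}: We take $N$ particles of unit mass, of finitely many types in fixed proportions, in a periodic cube of volume $V=N/\rho$. The energy is $H=\sum_{i<j}U(r_{ij})$. The potential vanishes beyond $r_c(i,j)=(\alpha/\beta)^{1/(\alpha-\beta)}\sigma_{ij}$, and below this distance
\begin{align}
U(r)={}&\epsilon\left[(\sigma_{ij}/r)^\alpha-(\sigma_{ij}/r)^\beta+a_0\right]\nonumber\\
&+\lambda\left[e^{-\kappa r}/r-a_1-a_2r\right]. \label{U}
\end{align}
Here $\alpha>\beta>0$, $\kappa>0$, and $\epsilon,\lambda\ge0$ are not both zero. The constants $a_0,a_1,a_2$ make each bracket and its derivative vanish at $r_c$, so the force $f=-U'$ is strictly positive for $r<r_c$. LPZ simulated $\lambda=0$, $\alpha=8$, $\beta=6$, with $\sigma_{ij}=1,1.2,1.4$. We call $U$ \emph{admissible} in either of two cases:

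(P) $\lambda=0$, $\beta$ is rational and $\alpha$ is transcendental;

(Y) $\lambda>0$, and $\alpha,\beta$ are rational.

\noindent For $\beta=6$, case (P) omits only countably many $\alpha$. Case (Y) contains the truncated Yukawa mixture ($\epsilon=0$), and the exponents $(8,6)$ with any $\lambda>0$.

Two particles are \emph{neighbors} if $r_{ij}<r_c(i,j)$. Let $r_-$ and $r_+$ be the smallest and largest cutoffs. Particle $i$ has energy $E_i=\sum_jU(r_{ij})$, total force $\bm F_i$, and largest overlap
\begin{equation}
h_i=\max_{j\ne i}\,[r_c(i,j)-r_{ij}]_+ .
\end{equation}
It is \emph{loaded} if $h_i>0$ and a \emph{rattler} otherwise. The close-packing density $\rho_{\rm cp}$ is the largest limiting density of overlap-free configurations with the given limiting composition.

Brackets denote canonical averages. The dynamics is Newtonian with canonical initial data, or Brownian with bare diffusion coefficient $D_0$. Time enters through the displacement per coordinate of a free particle,
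\begin{equation}
\ell(t)^2=Tt^2\quad\text{or}\quad \ell(t)^2=2D_0t ,
\end{equation}
respectively. With $\Delta\bm x_i=\bm x_i(t)-\bm x_i(0)$ and $\bm k$ compatible with the box, we study
\begin{align}
F_k(t)&=\frac1N\sum_i\av{\cos(\bm k\cdot\Delta\bm x_i)},\\
F^h_k(t)&=\frac{\sum_i\av{h_i(0)^2\cos(\bm k\cdot\Delta\bm x_i)}}{\sum_i\av{h_i^2}} .
\end{align}
The second function gives no weight to rattlers. As usual, $\tau_\alpha$ is the first time at which $F_k=1/e$.

Below, $\lim$ and $\limsup$ refer to $T\to0$ and $N\to\infty$ \emph{in any manner}, at fixed $\rho$. This includes taking $N\to\infty$ first. The letters $B,b$ denote positive constants that may change from line to line.

{\bf Statistical Mechanics}: We first need a criterion for what to count. Draw an equilibrium configuration $X$ and shake it,
\begin{equation}
Y=X+\eta W\quad(\text{modulo the box}),
\end{equation}
where $W$ has independent standard Gaussian components. For observables $g_i$, define
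\begin{equation}
C[g]=\inf_{0<\eta\le1}\frac{1}{3N\eta^2}\sum_i\av{\big|g_i(X)-\av{g_i(X)|Y}\big|^2}. \label{C}
\end{equation}
This is a purely static quantity. The conditional mean minimizes the squared error, so any rule for guessing $g_i(X)$ from $Y$ gives an upper bound on $C[g]$. The ratio in Eq.~(\ref{C}) is the one that defines the ``MMSE dimension'' of information theory \cite{WV}.

We use two choices. For $g_i=\bm x_i$ the error is $\eta(\av{\bm W_i|Y}-\bm W_i)$, and we write $C[g]=\Cf$. For $g_i=h_ie^{i\bm k\cdot\bm x_i}$ we write $C[g]=C_k$. An ideal gas has $\Cf=1$, while a harmonic mode of frequency $\omega$ contributes $T/(T+\omega^2\eta^2)$. Thus $\Cf$ is a concentration of free degrees of freedom, and we set
\begin{equation}
\xi=(\rho\Cf)^{-1/3}.
\end{equation}
Finally, the limiting concentration of rattlers is
\begin{equation}
C_{\rm r}=\lim_{\delta\to0}\ \limsup\ \frac1N\sum_i{\rm Prob}(h_i<\delta).
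\end{equation}

\smallskip
\noindent{\bf Theorem 1.} \emph{Let $U$ be admissible and $\rho>0$.}

(a) \emph{$\lim C_k=0$, uniformly for bounded $k$.}

(b) \emph{$\limsup\Cf\le C_{\rm r}$.}

(c) \emph{If $\epsilon>0$ and $\alpha>3$, there is a finite $\rho_*$ such that $C_{\rm r}=0$ for $\rho>\rho_*$. Then $\lim\xi=\infty$.}
\smallskip

The idea is that a cold system is nearly in mechanical equilibrium, and that the equilibria of a cube of side $R$ have only $O(R^2)$ degrees of freedom apart from rattlers. The proof has four steps.

\emph{Step 1: Bounds uniform in $N$ and $T\le1$.} Given the other particles, $\bm x_i$ has density proportional to $e^{-E_i/T}$. Balls of a fixed small radius around the others cover a volume of at most $V/4$. Outside these balls $\int E_i\,d\bm x_i\le BV$. By Markov's inequality there is a constant $E_*$ such that $E_i\le E_*$ on half of the box, wherever the others are. Hence
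\begin{equation}
{\rm Prob}(E_i>E_*+u)\le2e^{-u/T},\qquad u\ge0. \label{tail}
\end{equation}
If a cube of diagonal $r_-/2$ holds $m$ particles, each of them has $E_i\ge b(m-1)$. By Eq.~(\ref{tail}) and translation invariance, the number of particles in any fixed bounded region therefore has all its moments bounded.

Integration by parts gives $\av{|\bm F_i|^2}=T\av{\nabla_i^2H}$. Since $U$ diverges as a power at the origin, $|\nabla_i^2H|$ is at most the number of neighbors of $i$ times $B(1+E_i)^B$. Therefore
\begin{equation}
\frac1N\sum_i\av{|\bm F_i|^2}\le BT. \label{force}
\end{equation}

\emph{Step 2: Equilibria with a fixed boundary cannot flow.} Excluding continuous families of equilibria is a classical problem in celestial mechanics and electrostatics; see \cite{AK} and the recent results \cite{CC,EPS}. We need a version for arbitrary clusters with arbitrary boundaries, and obtain it by the method of Ax \cite{Ax}.

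\smallskip
\noindent{\bf Lemma.} \emph{Let $U$ be admissible. Consider a real-analytic motion $\bm x_i(s)$ of finitely many distinct particles in $\mathbb R^3$, with a fixed neighbor graph. Suppose that each particle is either held fixed or has $\bm F_i=0$ for all $s$. Then every loaded particle is at rest.}
\smallskip

\emph{Proof.} On each edge $e$ of the graph the force has the form
\begin{equation}
f_e=p_e(r_e)z_e+q_e(r_e),
\end{equation}
with algebraic functions $p_e>0$ and $q_e$. Here $z_e=r_e^{-\alpha}$ in case (P), and $z_e=e^{-\kappa r_e}$ in case (Y).

Let $\mathcal M$ be the field of real meromorphic germs at a given $s$, and denote $\partial_s$ by a dot. Let $\Omega$ be the space of K\"ahler differentials of $\mathcal M$ over $\mathbb R$. Its formal differential $d$ is $\mathbb R$-linear and obeys the Leibniz rule, so the chain rule holds for algebraic functions. It need not hold for $z_e$. The failure is measured by
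\begin{equation}
\omega_e=\frac{dz_e}{z_e}+\alpha\frac{dr_e}{r_e}\ \ \text{(P)},\qquad
\omega_e=\frac{dz_e}{z_e}+\kappa\,dr_e\ \ \text{(Y)},
\end{equation}
and in both cases
\begin{equation}
df_e=f_e'\,dr_e+p_ez_e\,\omega_e. \label{df}
\end{equation}

We use two facts from \cite{Ax,Ros}. First, $L(a\,dv)=\dot a\,dv+a\,d\dot v$ and $\iota(a\,dv)=a\dot v$ are well defined on $\Omega$. Second, suppose that $\sum_m\gamma_m\,dy_m/y_m+dv=0$, with real $\gamma_m$ linearly independent over $\mathbb Q$. Then $v$ and all $y_m$ are algebraic over $\mathbb R$, hence constant. For arbitrary real $\gamma_m$, expand them with integer coefficients in a rationally independent set. The second fact then shows that $\sum_m\gamma_m\,dy_m/y_m+dv=0$ implies
\begin{equation}
\dot v=0,\qquad\sum_m\theta(\gamma_m)\,\dot y_m/y_m=0 \label{ax}
\end{equation}
for every $\mathbb Q$-linear map $\theta:\mathbb R\to\mathbb R$.

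For each particle either $\bm F_i=0$ or $d\bm x_i=0$, so
\begin{equation}
\sum_ef_e\,dr_e=\sum_i\bm F_i\cdot d\bm x_i=0 .
\end{equation}
Apply $d\iota-L$ to obtain $\sum_e(\dot r_e\,df_e-\dot f_e\,dr_e)=0$. By Eq.~(\ref{df}),
\begin{equation}
\sum_ep_ez_e\dot r_e\,\omega_e=0. \label{rel}
\end{equation}

Let $\mathcal R$ be the $\mathcal M$-vector space of all $(c_e)$ with $\sum_ec_e\omega_e=0$. Since $L(dy/y)=d(\dot y/y)$, we have $L\omega_e=0$. Thus $\mathcal R$ is closed under differentiation. The derivative of a vector in its reduced row-echelon basis lies in $\mathcal R$ and vanishes at all pivots, so it is zero. Hence $\mathcal R$ has a basis of \emph{constant} vectors.

Let $(c_e)$ be such a vector. In case (Y), Eq.~(\ref{ax}) with $v=\kappa\sum_ec_er_e$ gives $\sum_ec_e\dot r_e=0$. In case (P), choose for $\theta$ a derivation of the field $\mathbb R$ with $\theta(\alpha)=1$. One exists because $\alpha$ is transcendental. Using $\dot z_e/z_e=-\alpha\dot r_e/r_e$, Eq.~(\ref{ax}) gives
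\begin{equation}
0=\sum_e\left[\theta(\alpha c_e)-\alpha\theta(c_e)\right]\frac{\dot r_e}{r_e}=\sum_ec_e\frac{\dot r_e}{r_e}.
\end{equation}
These identities are linear in $(c_e)$, so they hold on all of $\mathcal R$. For the vector in Eq.~(\ref{rel}) they read
\begin{equation}
\sum_e\frac{p_ez_e}{r_e}\dot r_e^2=0\ \ \text{(P)},\qquad\sum_ep_ez_e\dot r_e^2=0\ \ \text{(Y)}.
\end{equation}
The coefficients are positive, so every edge length is constant.

We finish with a standard stress argument \cite{Con}. The weights $w_{ij}=f(r_{ij})/r_{ij}$ on the edges are positive constants, and $\bm F_i=\sum_jw_{ij}(\bm x_i-\bm x_j)$. Therefore
\begin{equation}
0=\sum_i\dot{\bm x}_i\cdot\dot{\bm F}_i=\sum_{\rm edges}w_{ij}|\dot{\bm x}_i-\dot{\bm x}_j|^2 ,
\end{equation}
and each connected component moves with a single velocity. A component that has an edge must contain a fixed particle. Otherwise $0=\sum_i\bm x_i\cdot\bm F_i=\sum w_{ij}r_{ij}^2$ on that component, which is impossible. Its velocity is therefore zero. $\square$

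\emph{Step 3: Up-scaling to finitely many states.} Fix a sequence $T_n\to0$, $N_n\to\infty$, with bounded wave vectors $\bm k_n$. Let $Q$ be an open cube of side $R>12r_+$, and $Q'$ the concentric cube of side $R-6r_+$. A particle in $Q$ is \emph{inner} if it is farther than $r_+$ from $\partial Q$, and belongs to the \emph{shell} otherwise. In this step $B$ does not depend on $R$.

Let $x^n$ list the positions and types of the particles in $Q$, in the order of their labels. By Step 1 and translation invariance, the laws of $x^n$ are tight among lists of distinct points of $Q$. Passing to a subsequence and using Skorokhod's representation, we may assume $x^n\to x$ almost surely. The limit has the following properties.

(i) By Eq.~(\ref{tail}), its distances exceed a positive constant independent of $R$. Each particle thus has boundedly many others within range, and the shell holds $n_{\rm sh}\le BR^2$ particles.

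(ii) By Eq.~(\ref{force}) and Fatou's lemma, $\bm F_i=0$ for all inner particles. We call such lists \emph{balanced}.

(iii) No particle lies on $\partial Q'$, and by Fatou's lemma the mean number of rattlers in $Q'$ is at most $\rho|Q'|C_{\rm r}$.

Fix the length of the list, the types, the set of inner particles and the neighbor graph. The balanced lists with these data form a semianalytic subset of the open set where the points are distinct and the edges are shorter than their cutoffs. A semianalytic set is a locally finite disjoint union of connected analytic submanifolds \cite{BM}. The balanced lists thus split into countably many such \emph{strata} $S$, on each of which the data are constant.

Let $P$ be the orthogonal projection onto the tangent space of $S$ at $x$. Let $\Pi$ project onto the coordinates of the loaded inner particles. We claim that
\begin{equation}
{\rm rank}\,\Pi P\le3n_{\rm sh}\le BR^2. \label{rank}
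\end{equation}
The map from $S$ to the shell positions has constant rank on an open dense subset of $S$. There, every vector in the kernel of its differential is tangent to an analytic motion in $S$ with a fixed shell. By the Lemma, $\Pi$ annihilates this vector. This proves Eq.~(\ref{rank}) on a dense set, and lower semicontinuity of the rank extends it to all of $S$.

Write $W$ also for the noise acting on the list. Choose compact subsets $K_1,\dots,K_J$ of distinct strata $S_1,\dots,S_J$, and a number $M$, such that the event
\begin{equation}
A=\{x\in K_1\cup\dots\cup K_J,\ |W|<M\}
\end{equation}
satisfies $\av{|W|^2{\bf 1}_{A^c}}\le1$. The $K_j$ are the finitely many states of the up-scaled description.

Now guess the unshaken configuration as follows. Let $y$ list the shaken particles in $Q$. If $y$ is within $M\eta$ of some $K_j$, replace it by the nearest point $\hat y$ of $S_j$. Otherwise put $\hat y=y$. For small $\eta$ this is unambiguous, by the tubular neighborhood theorem, and $|\hat y-y|\le M\eta$. Call the resulting configuration $\hat Y$, and put
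\begin{equation}
\mathcal E=\eta^{-2}\sum_{i:\,\bm Y_i\in Q'}|g_i(X)-g_i(\hat Y)|^2 .
\end{equation}
The size of the error in Eq.~(\ref{C}) is translation invariant. Moreover, the conditional mean remains the best guess on the event $\bm Y_i\in Q'$, which depends only on $Y$. Hence
\begin{equation}
3\rho|Q'|\,C[g]\le\av{\mathcal E}. \label{bayes}
\end{equation}

Let $\eta=\eta_n\to0$ so slowly that $|x^n-x|/\eta_n\to0$ in probability. With probability tending to one, the shake carries no particle across $\partial Q$ or $\partial Q'$. Then $y=x+\eta(W+o(1))$, where $o(1)$ means convergence to zero in probability. On $A$, the point $\hat y$ lies in the stratum of $x$ and
\begin{equation}
\hat y=x+\eta\,(PW+o(1)).
\end{equation}
Off $A$ we have $|\hat y-x|\le\eta(2|W|+o(1))$. Indeed, either $x$ lies in no $K_j$ and the rule eventually does nothing, or $M\le|W|$.

By (i), near $x$ each $g_i$ with $\bm x_i\in Q'$ is a Lipschitz function of boundedly many positions, and each position enters boundedly many $g_i$. On a stratum, $h_ie^{i\bm k\cdot\bm x_i}$ depends only on the loaded inner particles. For this observable, therefore,
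\begin{equation}
\mathcal E\le B|\Pi PW|^2+B|W|^2{\bf 1}_{A^c}+o(1). \label{err}
\end{equation}
For $g_i=\bm x_i$ we must add $|(PW)_i|^2$ for each rattler in $Q'$. Given $x$, each added term has mean at most $3$. Also $|\Pi PW|^2$ has mean at most ${\rm rank}\,\Pi P$.

To average Eq.~(\ref{err}) we check that $\mathcal E$ is uniformly integrable. Let $I$ be the set of particles lying in $Q$ before or after the shake, and let $\bm Y_i\in Q'$. If $\eta|\bm W_i|\le r_+$, then for small $\eta$ all neighbors of $i$ in $X$ and in $\hat Y$ belong to $I$. Since $h_i$ is a maximum of Lipschitz functions,
\begin{equation}
|g_i(X)-g_i(\hat Y)|\le B\eta\max_{j\in I}(|\bm W_j|+M).
\end{equation}
If $\eta|\bm W_i|>r_+$, the same bound follows from $h_i\le r_+$. For $g_i=\bm x_i$ it is immediate. Thus $\mathcal E\le B(1+M)^2\mathcal N^2$, where $\mathcal N=\sum_{j\in I}(1+|\bm W_j|^2)$. Given $X$, Gaussian tails and Minkowski's inequality bound the $L^4$ norm of $\mathcal N$ by $B\sum_j\exp[-b\,{\rm dist}(\bm X_j,Q)^2]$. This sum has bounded moments by Step 1, so $\av{\mathcal E^2}$ is bounded in $n$.

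Equations (\ref{rank}), (\ref{bayes}) and (\ref{err}), together with (iii), now give along the subsequence
\begin{equation}
\limsup C_k\le B/R,\qquad\limsup\Cf\le C_{\rm r}+B/R .
\end{equation}
The original sequence and $R$ were arbitrary, so (a) and (b) follow.

\emph{Step 4: Rattlers at high density.} Here $\epsilon>0$, $\alpha>3$, and the constants do not depend on $\rho$. Put $v=e^{-1/2T}$ and $a=r_-/2$. Let $\Phi(\bm y)=\sum_j\bar U(|\bm y-\bm x_j|)$, where $\bar U$ is the maximum of $U$ over pair types. Let $\phi$ be the least number such that $\{\Phi\le\phi\}$ has volume at least $vV$. Call particle $j$ \emph{hot} if $E_j>\phi+1$.

Removing $j$ lowers $\phi$ to some $\phi_j\le\phi$ that depends only on the other particles. Conditioning on them, as in Step 1, we find
\begin{equation}
{\rm Prob}(j\text{ is hot})\le\frac{Ve^{-(\phi_j+1)/T}}{vVe^{-\phi_j/T}}=v .
\end{equation}
Since $U\ge br^{-\alpha}$ for $r\le a$, particles that are not hot are separated by at least $b(1+\phi)^{-1/\alpha}$.

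Call a particle \emph{isolated} if no other lies within distance $a$. Call it \emph{clean} if, in addition, no hot particle lies within $r_++a$. Around a clean particle $i$, the layer $a/4<|\bm y-\bm x_i|<a/2$ is at least $a/4$ away from all particles. At most $B(1+\phi)^{3/\alpha}$ particles are within range of such a point $\bm y$. Hence $\Phi\le B(1+\phi)^{3/\alpha}$ on the layer.

These layers are disjoint and have a fixed volume $v_0$. If there are at least $vV/v_0$ clean particles, then $\phi\le B(1+\phi)^{3/\alpha}$. As $\alpha>3$, this bounds $\phi$ by a constant. The particles that are not hot then number at most $\rho_*V/2$, for some constant $\rho_*$. If $\rho>\rho_*$, at least half of all particles must be hot, an event of probability at most $2v$.

Finally, each hot particle is within $r_++a$ of at most $B$ isolated ones. The mean number of isolated particles is therefore at most $vV/v_0+BvN$. Every other particle has $h_i\ge a$, so $C_{\rm r}=0$. This completes the proof of Theorem 1. $\square$

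{\bf Prediction of Relaxation Times}: We now show that whatever can be read reliably from a shaken configuration must evolve slowly. Admissibility is not needed here, so the result also covers the exact potential of LPZ.

\smallskip
\noindent{\bf Theorem 2.} \emph{Let $g$ be a bounded measurable observable, or an unwrapped position. For both dynamics and all $N,T,t,\eta$,}
\begin{equation}
\av{|g(X_t)-g(X_0)|^2}\le\Big(4+\frac{\ell(t)^2}{\eta^2}\Big)\av{|g(X)-\av{g(X)|Y}|^2}. \label{main}
\end{equation}

\emph{Proof.} Let $m(Y)=\av{g(X)|Y}$ and $G(x)=\av{m(x+\eta W)}_W$. The function $G$ is smooth with bounded derivatives, and Gaussian integration by parts gives
\begin{equation}
\eta\,\partial_\nu G(x)=\av{[m(x+\eta W)-g(x)]\,W_\nu}_W .
\end{equation}
The functions $1$ and $W_\nu$ are orthonormal. By Bessel's inequality,
\begin{equation}
|G-g|^2+\eta^2|\nabla G|^2\le\av{|m(x+\eta W)-g(x)|^2}_W. \label{bessel}
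\end{equation}

Next we use a standard test-function estimate, of the kind behind variational bounds on self-diffusion \cite{Spohn}. In the equilibrium $L^2$ norm,
\begin{equation}
\|G(X_t)-G(X_0)\|\le\ell(t)\|\nabla G\|. \label{test}
\end{equation}
For Newtonian motion, integrate $\nabla G\cdot\dot X$ over time. At each instant the velocities are independent of the positions and have variance $T$, which gives Eq.~(\ref{test}). For Brownian motion, apply It\^o's formula to the process and to its time reversal \cite{LZ}. The drifts cancel on subtraction. The increment is then half the difference of two martingales, each of norm $\sqrt{2D_0t}\,\|\nabla G\|$.

By stationarity,
\begin{equation}
\|g(X_t)-g(X_0)\|\le2\|G-g\|+\ell(t)\|\nabla G\| .
\end{equation}
The Cauchy--Schwarz inequality and Eq.~(\ref{bessel}) give Eq.~(\ref{main}). $\square$

Theorem 2 provides a test of any choice of quasi-species. Let $g$ be the vector of indicators of the label of one particle. Suppose that the label can be recovered from the shaken configuration with error probability $p$. Then the labels at times $0$ and $t$ differ with probability at most $(4+\ell^2/\eta^2)p$.

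For positions, Eq.~(\ref{main}) gives
\begin{equation}
\frac1N\sum_i\av{|\Delta\bm x_i|^2}\le3\Cf\,[4+\ell(t)^2]. \label{msd}
\end{equation}
The coefficient of $\ell^2$ is exact for an ideal gas. Cubic symmetry and $1-\cos u\le u^2/2$ yield $1-F_k\le k^2\Cf(4+\ell^2)/2$. Therefore, at every temperature and system size,
\begin{equation}
\ell(\tau_\alpha)^2\ge\frac{2(1-e^{-1})}{k^2}\,\rho\xi^3-4,\qquad
D_s\le\frac{D_0}{\rho\xi^3}, \label{tau}
\end{equation}
where $D_s$ is the Brownian self-diffusion coefficient. If only the large particles of a 50:50 mixture are tracked, as in \cite{LPZ}, replace $\Cf$ by $2\Cf$.

\smallskip
\noindent{\bf Theorem 3.} \emph{Let $U$ be admissible, and let $k$ and $\ell(t)$ stay bounded.}

(a) \emph{For every $\rho>\rho_{\rm cp}$, a positive fraction of the particles is loaded in the limit, and these particles freeze:}
\begin{equation}
\liminf\frac1N\sum_i\av{h_i^2}>0,\qquad\lim F_k^h(t)=1 .
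\end{equation}

(b) \emph{For every $\rho$, $\limsup D_s/D_0\le C_{\rm r}$.}

(c) \emph{If $\epsilon>0$, $\alpha>3$ and $\rho>\rho_*$, all particles freeze: the mean square displacement tends to zero and $\lim F_k(t)=1$. For Newtonian dynamics $\lim\tau_\alpha\sqrt T=\infty$. For Brownian dynamics $\lim D_0\tau_\alpha=\infty$ and $\lim D_s/D_0=0$.}
\smallskip

\emph{Proof.} Put $\overline{h^2}=N^{-1}\sum_i\av{h_i^2}$, and suppose that $\overline{h^2}\to0$ along a sequence. There are then configurations in which all but $o(N)$ particles have $h_i=o(1)$. Delete the exceptions and dilate by $1+o(1)$. This gives overlap-free configurations of limiting density $\rho$, so $\rho\le\rho_{\rm cp}$. The first claim in (a) follows.

For $g_i=h_ie^{i\bm k\cdot\bm x_i}$ we have $|g_i|=h_i$, and hence
\begin{equation}
h_i(0)\,|e^{i\bm k\cdot\Delta\bm x_i}-1|\le2|g_i(X_t)-g_i(X_0)| .
\end{equation}
Theorem 2 now gives
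\begin{equation}
1-F_k^h(t)\le6C_k\,[4+\ell(t)^2]\big/\,\overline{h^2},
\end{equation}
which tends to zero by Theorem 1(a). Parts (b) and (c) follow from Eqs.~(\ref{msd}) and (\ref{tau}) with Theorem 1(b,c). $\square$

The threshold in part (a) cannot be lowered. Below $\rho_{\rm cp}$ there is room to avoid all overlaps, and the system behaves at low temperature as hard spheres, which carry no load.

{\bf Conclusions}: The scheme proposed in \cite{LPZ} leads from a finite description of local structure to a concentration, then to a length, and then to a relaxation time. We have given a version of this scheme in which every step is a theorem. The concentration is fixed by a static criterion, and its relation to the dynamics has no fitted parameter. For admissible potentials the resulting arrest holds in the thermodynamic limit, whether the low-temperature state is crystalline, phase separated or amorphous. The only quasi-species that can stay mobile on the thermal time scale is the one with no neighbors.

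The result has two limitations. First, our $\xi$ is not the length measured by LPZ, and we do not establish their exponential law. Equation (\ref{tau}) is an inequality, and the compactness argument in Step 3 gives no rate for the growth of $\xi$. Second, the exponents $(8,6)$ with $\lambda$ exactly zero are covered by Theorem 2 but not by Theorems 1 and 3. Admissibility enters only through the Lemma, so that case is reduced to an algebraic question about finite clusters, which we leave open.

\begin{thebibliography}{99}
\bibitem{LPZ} E. Lerner, I. Procaccia and J. Zylberg, Phys. Rev. Lett. {\bf 102}, 125701 (2009); arXiv:0902.1888.
\bibitem{BLPZ} L. Bou\'e, E. Lerner, I. Procaccia and J. Zylberg, arXiv:0905.3962.
\bibitem{MS} A. Montanari and G. Semerjian, J. Stat. Phys. {\bf 125}, 23 (2006).
\bibitem{EP} J.-P. Eckmann and I. Procaccia, Phys. Rev. E {\bf 78}, 011503 (2008).
\bibitem{Osada} H. Osada, Probab. Theory Relat. Fields {\bf 112}, 53 (1998).
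\bibitem{SDA} B. Sorkin, H. Diamant and G. Ariel, Phys. Rev. Lett. {\bf 131}, 147101 (2023).
\bibitem{BST} R. D. Batten, F. H. Stillinger and S. Torquato, Phys. Rev. Lett. {\bf 103}, 050602 (2009).
\bibitem{BL} X. Blanc and M. Lewin, EMS Surv. Math. Sci. {\bf 2}, 255 (2015).
\bibitem{WV} Y. Wu and S. Verd\'u, IEEE Trans. Inf. Theory {\bf 57}, 4857 (2011).
\bibitem{AK} A. Albouy and V. Kaloshin, Ann. of Math. {\bf 176}, 535 (2012).
\bibitem{CC} \emph{Generic finiteness of planar central configurations in the Newtonian $N$-body problem}, arXiv:2612.21783.
\bibitem{EPS} A. Enciso and D. Peralta-Salas, arXiv:2609.03965.
\bibitem{Ax} J. Ax, Ann. of Math. {\bf 93}, 252 (1971).
\bibitem{Ros} M. Rosenlicht, Pacific J. Math. {\bf 65}, 485 (1976), Sec.~1.
\bibitem{Con} R. Connelly, Invent. Math. {\bf 66}, 11 (1982).
\bibitem{BM} E. Bierstone and P. D. Milman, Publ. Math. IH\'ES {\bf 67}, 5 (1988).
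\bibitem{Spohn} H. Spohn, \emph{Large Scale Dynamics of Interacting Particles} (Springer, Berlin, 1991).
\bibitem{LZ} T. J. Lyons and W. Zheng, Ast\'erisque {\bf 157--158}, 249 (1988).
\end{thebibliography}
\end{document}
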